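\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}

\begin{document}

\title[Stable cones and a determinant]{A determinant proof of the flatness of stable one-phase cones in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jerison and Savin that stable one-phase cones are flat in dimension $n\le4$. It consists in applying the maximum principle to the determinant of the identity plus a normalized Hessian.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be an open cone whose cross-section $\Om_S=\Om\cap\p B_1$ is a smooth domain of the sphere. We consider functions $u$, positive in $\Om$ and homogeneous of degree one, which solve the one-phase problem
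\begin{equation}\label{op}
\triangle u=0\quad\mbox{in }\Om,\qquad u=0,\quad|\nabla u|=1\quad\mbox{on }\p\Om\setminus\{0\}.
\end{equation}
Extended by zero, such a function is a critical point of the functional of Alt and Caffarelli \cite{AC},
\[
E(u,B_R)=\int_{B_R}\left(|\nabla u|^2+\chi_{\{u>0\}}\right)dx.
\]
It is called \emph{stable} if
\begin{equation}\label{stab}
\frac{d^2}{dt^2}\Big|_{t=0}E\big(u(x+t\Psi(x)),B_R\big)\ge0
\end{equation}
for all $R>0$ and all $\Psi\in C_0^\infty(B_R\setminus\{0\};\R^n)$.

The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Jerison and Savin \cite{JS}]\label{main}
If $n\le4$ and $u$ is a stable homogeneous solution of \eqref{op}, then $u=(x\cdot e)^+$ for some unit vector $e$.
\end{thm}

The case $n=3$ is due to Caffarelli, Jerison and Kenig \cite{CJK}. The statement fails for $n=7$, by an example of De Silva and Jerison \cite{DJ}. Together with the work of Weiss \cite{W}, the theorem shows that minimizing free boundaries are smooth for $n\le4$. Minimizing cones in dimensions $5$ and $6$ are treated in the recent preprint \cite{O}. That work quotes \cite{JS} for $n\le4$, and it rests on a tensor inequality verified with tabulated sums of squares. We refer to \cite{F} for a survey.

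Jerison and Savin, in the spirit of Simons \cite{S}, obtain instability in dimension $4$ from the test function
\[
\Big(\sum_{\lambda_i>0}\lambda_i^2+4\sum_{\lambda_i<0}\lambda_i^2\Big)^{1/6},
\]
where the $\lambda_i$ are the eigenvalues of $D^2u$. We do not construct a test function from $D^2u$. Instead we take the positive first eigenfunction $\psi$ of the linearized problem on $\Om_S$, and we consider
\[
J=\det\big(I+\psi^{-3}D^2u\big)\qquad\mbox{on }\ov\Om_S.
\]
If $u$ is not flat, then $\psi$ can be multiplied by a constant so that $\min J=27/32$. The maximum principle shows that this is impossible.

There are two gains. First, $J$ is smooth, and it is differentiated by the usual formula for $\log\det$. Thus we need no calculus for functions of eigenvalues, no approximation or viscosity argument, and no special treatment of the zeros of $D^2u$. Second, the boundary inequality is needed only at the minimum of $J$, where it follows from one factorization, whatever the signs of the principal curvatures. The same computation covers $n=3$ and $n=4$.

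Several ingredients come from \cite{JS}: the division into an interior and a boundary inequality, the exponent $3$, and the way the third derivatives are selected and estimated in Proposition \ref{int}, which adapts the proof of \cite[Theorem 4.1]{JS}. The idea of confining a tensor to a convex set by the maximum principle goes back to Weinberger \cite{We} and Hamilton \cite{H}. The related quantity $\log|\det D^2u|$ was studied for harmonic $u$ by Gleason and Wolff \cite{GW}, following Lewy. The proof below assumes only standard linear elliptic theory.

In Section \ref{s2} we recall, with proofs, the facts we need from \cite{CJK,JS}. Section \ref{s3} contains the new argument.

\section{Preliminaries and stability}\label{s2}

By Schauder theory $u$ is smooth in $\ov\Om\setminus\{0\}$. We write $\triangle_S$ for the spherical Laplacian. Since $\triangle_Su=-(n-1)u<0$, the boundary of $\Om_S$ is not empty. We take $\Om_S$ to be connected. This is no restriction: otherwise the theorem applies to each component, and two hemispheres cannot have disjoint closures.

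\subsection{Adapted coordinates}

By homogeneity $D^2u(x)\,x=0$. We call orthonormal coordinates \emph{adapted} at $x\in\ov\Om_S$ if $e_1=x$ and $D^2u(x)$ is diagonal. As $D^2u$ has degree $-1$, in such coordinates
\begin{equation}\label{rad}
u_{1j}=0,\qquad u_{1ij}=-u_{ij}\qquad\mbox{at }x.
\end{equation}

On $\p\Om\setminus\{0\}$ the inner unit normal is $\nu=\nabla u$, and we set $H=-u_{\nu\nu}$. The function $|\nabla u|^2$ is subharmonic and has degree $0$, so it is largest on the boundary. Its normal derivative there is $-2H$, hence
\begin{equation}\label{H}
H\ge0.
\end{equation}

Let $x\in\p\Om_S$. The tangential derivatives of $|\nabla u|^2$ vanish, so $\nu$ is an eigenvector of $D^2u$. At such points we always choose adapted coordinates with $e_n=\nu$. For $i<n$, take a curve $\gamma$ in $\p\Om$ with $\gamma(0)=x$ and $\gamma'(0)=e_i$. Differentiating $u=0$ and $|\nabla u|^2=1$ twice along $\gamma$ gives
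\[
u_{ii}+\gamma_n''(0)=0,\qquad u_{iin}+u_{ii}^2+u_{nn}\gamma_n''(0)=0.
\]
Therefore
\begin{equation}\label{third}
u_{iin}=-Hu_{ii}-u_{ii}^2\qquad\mbox{at $x$, for }i<n.
\end{equation}

\subsection{The stability inequality}

Condition \eqref{stab} implies the inequality of \cite{CJK},
\begin{equation}\label{cjk}
\int_\Om|\nabla f|^2-\int_{\p\Om}Hf^2\ge0\qquad\mbox{for }f\in C_0^\infty(\ov\Om\setminus\{0\}).
\end{equation}
To see this, note that $\nabla u\ne0$ in $\Om$, because $x\cdot\nabla u=u$. Choose $\Psi$ equal to $f\nabla u/|\nabla u|^2$ in $\Om$, and put $w=u(x+t\Psi(x))$, so that $\dot w=f$ at $t=0$. The boundary of $\Om_t=\{w>0\}$ moves outward with speed $\dot w/|\nabla w|$. After an integration by parts,
\[
\frac{d}{dt}E(w,B_R)=-2\int_{\Om_t}\dot w\,\triangle w+\int_{\p\Om_t}\big(1-|\nabla w|^2\big)\frac{\dot w}{|\nabla w|}.
\]
The factors $\triangle w$ and $1-|\nabla w|^2$ vanish at $t=0$. Their $t$-derivatives there are $\triangle f$ and, following the moving boundary, $-2(f_\nu+Hf)$. So the left side of \eqref{stab} equals $-2\int_\Om f\triangle f-2\int_{\p\Om}f(f_\nu+Hf)$, which is twice the left side of \eqref{cjk}.

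\subsection{The first eigenfunction}

\begin{prop}\label{eig}
If $u$ is stable, there are a constant $\Lambda\le(n-2)^2/4$ and a smooth function $\psi>0$ on $\ov\Om_S$ such that
\[
\triangle_S\psi=\Lambda\psi\quad\mbox{in }\Om_S,\qquad\psi_\nu=-H\psi\quad\mbox{on }\p\Om_S.
\]
\end{prop}

\begin{proof}
Let $-\Lambda$ be the minimum of $\int_{\Om_S}|\nabla\psi|^2-\int_{\p\Om_S}H\psi^2$ subject to $\int_{\Om_S}\psi^2=1$. A nonnegative minimizer $\psi$ is smooth and solves the two equations. It is positive on $\ov\Om_S$ by the strong maximum principle and Hopf's lemma. For $\eta\in C_0^\infty(\R)$, inequality \eqref{cjk} with $f=|x|^{1-n/2}\,\eta(\log|x|)\,\psi(x/|x|)$ reads
\[
\int_\R(\eta')^2+\Big(\frac{(n-2)^2}4-\Lambda\Big)\int_\R\eta^2\ge0.
\]
The bound on $\Lambda$ follows, since $\int(\eta')^2/\int\eta^2$ can be arbitrarily small.
\end{proof}

\section{The function $\Phi=-\log\det(I+A)$}\label{s3}

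Throughout this section $n\in\{3,4\}$, $u$ is stable, and we suppose for contradiction that $D^2u\not\equiv0$. In these dimensions Proposition \ref{eig} gives
\begin{equation}\label{Lam}
3\Lambda\le n-1.
\end{equation}
Extend $\psi$ to be homogeneous of degree $0$, and set
\[
\rho=\frac{\psi^3}{|x|},\qquad A=\frac{D^2u}{\rho},\qquad J=\det(I+A).
\]
The matrix $A$ has degree $0$ and trace $0$, and so it has a negative eigenvalue somewhere. As $t$ increases from $0$, the matrix $I+tA$ stays positive definite on $\ov\Om_S$ until $\min\det(I+tA)$ has gone continuously from $1$ to $0$. Replacing $\psi$ by $t^{-1/3}\psi$ for a suitable $t>0$, we may therefore assume that
\begin{equation}\label{norm}
I+A>0\quad\mbox{on }\ov\Om_S,\qquad\min_{\ov\Om_S}J=\frac{27}{32}.
\end{equation}
Then $\Phi=-\log J$ is smooth in $\ov\Om\setminus\{0\}$ and has degree $0$.

At a point of $\ov\Om_S$, in adapted coordinates, write $\lambda_i=A_{ii}$ and $\mu_i=1+\lambda_i>0$. We have $\lambda_1=0$ and $\sum\lambda_i=0$. The usual formulas for the derivatives of $\log\det$ give
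\begin{equation}\label{der}
\Phi_k=-\sum_i\frac{\p_kA_{ii}}{\mu_i},\qquad
\triangle\Phi=-\sum_i\frac{\triangle A_{ii}}{\mu_i}+\sum_{i,j,k}\frac{(\p_kA_{ij})^2}{\mu_i\mu_j}.
\end{equation}

\subsection{The interior inequality}

\begin{prop}\label{int}
Let $y=\nabla\log\psi$. At every point of $\ov\Om_S$, in adapted coordinates,
\[
\triangle\Phi+2\,y\cdot\nabla\Phi\ge\frac{(\p_nA_{nn})^2}{\mu_n^2}.
\]
\end{prop}

\begin{proof}
Using $\sum\lambda_i=0$ and $\lambda_1=0$, we put
\[
N:=\sum_i\frac{\lambda_i^2}{\mu_i}=-\sum_i\frac{\lambda_i}{\mu_i}=\sum_{i\ge2}\frac1{\mu_i}-(n-1).
\]
Clearly $N\ge0$. At our point $y_1=0$, $\p_1A=0$ and $\nabla\log\rho=3y-e_1$. By \eqref{Lam},
\[
\frac{\triangle\rho}{\rho}=3\Lambda+6|y|^2+3-n\le2+6|y|^2.
\]
The entries of $\rho A$ are harmonic, so $\triangle A=-6\,y\cdot\nabla A-(\triangle\rho/\rho)A$. Thus \eqref{der} gives
\begin{equation}\label{a}
\triangle\Phi+6\,y\cdot\nabla\Phi+(2+6|y|^2)N\ge\sum_{i,j,k}\frac{(\p_kA_{ij})^2}{\mu_i\mu_j}.
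\end{equation}

Let $T_{ij}=u_{iij}/\rho$. For $i\ne j$ we have $A_{ij}=0$, hence $\p_iA_{ij}=T_{ij}$. On the right of \eqref{a} we retain the term $i=j=k=n$ and the terms with $i\ne j$, $k\in\{i,j\}$. Their sum is
\[
\frac{(\p_nA_{nn})^2}{\mu_n^2}+2\sum_jQ_j,\qquad\mbox{where}\quad Q_j:=\sum_{i\ne j}\frac{T_{ij}^2}{\mu_i\mu_j}.
\]
By \eqref{rad}, $T_{i1}=-\lambda_i$, so $Q_1=N$. The proposition will follow from \eqref{a} once we show that
\begin{equation}\label{b}
Q_j\ge2y_j\Phi_j+3y_j^2N\qquad\mbox{for each }j\ge2.
\end{equation}

Fix $j\ge2$. The inequality $T^2\ge2sT-s^2$, with $s=y_j(\lambda_i-\lambda_j)$, gives
\begin{equation}\label{c}
Q_j\ge2y_j\sum_{i\ge2}\Big(\frac1{\mu_j}-\frac1{\mu_i}\Big)T_{ij}-y_j^2\sum_{i\ge2}\frac{(\mu_i-\mu_j)^2}{\mu_i\mu_j}.
\end{equation}
We have $\sum_{i\ge2}T_{ij}=0$, because $\triangle u_j=0$ and $u_{11j}=0$ by \eqref{rad}. Also $T_{ij}=\p_jA_{ii}+3y_j\lambda_i$. So the first sum in \eqref{c} equals $\Phi_j+3y_jN$. The second sum is at most the sum over all pairs,
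\[
\sum_{2\le i<l\le n}\frac{(\mu_i-\mu_l)^2}{\mu_i\mu_l}
=\Big(\sum_{i\ge2}\mu_i\Big)\Big(\sum_{i\ge2}\frac1{\mu_i}\Big)-(n-1)^2=(n-1)N\le3N.
\]
This proves \eqref{b}.
\end{proof}

\subsection{The boundary inequality}

\begin{prop}\label{bdry}
Suppose that $J=27/32$ and $\Phi_\nu\le0$ at a point of $\p\Om_S$. Then $\Phi_\nu=0$ and $\p_nA_{nn}\ne0$ at that point.
\end{prop}

\begin{proof}
Write $A={\rm diag}(0,a,b,-h)$. When $n=3$ the entry $b$ is absent, and we set $b=0$. Then $h=a+b=H/\rho$, and $0\le h<1$ by \eqref{H} and \eqref{norm}. With $p=ab$ we have
\[
J=(1-h)(1+h+p).
\]
Since $\rho_\nu=-3H\rho$, identity \eqref{third} and ${\rm tr}\,A=0$ give
\[
\p_nA_{ii}=\rho\,\lambda_i(2h-\lambda_i)\quad\mbox{for }i<n,\qquad\p_nA_{nn}=-\rho\,(h^2+2p).
\]
Substituting in \eqref{der}, we find
\begin{align*}
\frac{\Phi_\nu}{\rho}&=\frac{h^2+2p}{1-h}-\frac{a(2h-a)}{1+a}-\frac{b(2h-b)}{1+b}\\
&=\frac{h^2+2p}{1-h}-\frac{h^2+2p+3hp}{1+h+p}
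=\frac{(h+2p)(2h^2+p)}{J}.
\end{align*}
Thus $\Phi_\nu\le0$ means that $p$ lies in the closed interval with endpoints $-h/2$ and $-2h^2$. Accordingly, $J$ lies in the closed interval with endpoints
\[
1-\frac h2-\frac{h^2}2\qquad\mbox{and}\qquad1-3h^2+2h^3.
\]
Both functions are strictly decreasing on $[0,1]$, and both equal $27/32$ at $h=1/4$. Hence $J=27/32$ forces $h=1/4$, and then $p=-1/8$. For these values $\Phi_\nu=0$ and $\p_nA_{nn}=3\rho/16$.
\end{proof}

\noindent{\it Remark.} The values $h=1/4$, $p=-1/8$ correspond to the eigenvalues $0,\frac12,-\frac14,-\frac14$, which is also the equality configuration in the boundary inequality of \cite{JS}. The constant in \eqref{norm} is the value $\frac32\cdot\frac34\cdot\frac34$ of $J$ there.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\in\{3,4\}$, suppose that $D^2u\not\equiv0$, and define $\Phi$ as above. By Proposition \ref{int},
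\[
\triangle_S\Phi+2\,y\cdot\nabla\Phi\ge0\qquad\mbox{in }\Om_S,
\]
so $\Phi$ attains its maximum at some $x_0\in\p\Om_S$. There $J=27/32$ and $\Phi_\nu\le0$, and the derivatives of $\Phi$ along $\p\Om$ vanish. Proposition \ref{bdry} gives $\nabla\Phi(x_0)=0$ and $\p_nA_{nn}(x_0)\ne0$. Proposition \ref{int} then gives
\[
\triangle\Phi(x_0)>0.
\]
On the other hand, $x_0$ is a maximum point of $\Phi$ in $\ov\Om\setminus\{0\}$ at which the gradient vanishes. Thus $\Phi_{\xi\xi}(x_0)\le0$ whenever $\xi\cdot\nu>0$, and so for all $\xi$, by evenness and continuity in $\xi$. This is a contradiction.

Hence $D^2u\equiv0$ for $n\in\{3,4\}$. The same holds for $n=2$, where $D^2u$ has zero trace and a zero eigenvalue. It follows that $u=x\cdot e$ in $\Om$, with $|e|=1$ by \eqref{op}. Since $u$ is positive in $\Om$ and vanishes on $\p\Om$, we conclude that $\Om=\{x\cdot e>0\}$.
\end{proof}

\end{document}
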